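\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\lest}{\le_{\mathrm{st}}}

\begin{document}

\title{Second-Order Tradeoff Between Communication and
Entanglement Loss in Pure-State Conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

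\begin{abstract}
We determine the optimal asymptotic fidelity of converting $n$ copies of a
bipartite pure state into copies of another one when $b\sqrt n$ ebits may be
lost and $c\sqrt n$ classical bits may be exchanged. The answer is a
variational problem for two Gaussian laws on the real line, and it depends on
the states only through their entropies and varentropies. The converse covers
interactive protocols that discard arbitrary entangled systems, and one
message suffices for achievability. If the target has the larger varentropy
per ebit, we solve the variational problem explicitly, and at small error the
two costs can be minimized simultaneously. If the source has the larger
varentropy per ebit, the costs compete, and their small-error tradeoff curve
is an arc of an ellipse. This settles a problem posed by Harrow and Lo in
2002. We also obtain the optimal constant in the communication cost of
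entanglement dilution and an extension to quantum communication.
\end{abstract}

\section{Introduction}

\subsection{Motivation and problem setting}

Entanglement conversion is the task of turning one shared quantum state into
another by local operations and classical communication (LOCC). Up to local
isometries, a finite-dimensional pure state of Alice and Bob has the form
\begin{equation}
 \ket{\psi_p}=\sum_x\sqrt{p_x}\,\ket{x}\ket{x}
\end{equation}
for a probability vector $p$, called its Schmidt vector. We identify the
alphabet of $p$ with its support and write $|p|$ for its size. For $X\sim p$,
the surprisal, entropy, and varentropy are
\begin{equation}
 J_p:=-\log p_X,\qquad H_p:=\E J_p,\qquad V_p:=\Var J_p .
\end{equation}
Here $\log$ is binary, and $\ln$ denotes the natural logarithm.

Bennett, Bernstein, Popescu, and Schumacher showed that $n$ copies of $\psi_p$
can be converted into $nH_p/H_q-o(n)$ copies of $\psi_q$ with vanishing error
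\cite{bbps}. Their method concentrates the source into maximally entangled
qubit pairs (ebits) and then dilutes these into the target. Concentration
needs no communication, and Lo and Popescu reduced the communication for
dilution to $O(\sqrt n)$ bits \cite{lo_popescu_1999}. Two sublinear costs
therefore remain when $m$ target copies are produced: the number of bits
exchanged, and the entanglement loss $nH_p-mH_q$, also called the
inefficiency. For dilution, Harrow and Lo \cite{harrow_lo} and Hayden and
Winter \cite{hayden_winter} proved that $\Omega(\sqrt n)$ bits are necessary.
Harrow and Lo also proved that $\Omega(\sqrt n)$ ebits must be lost.

When both states are partially entangled, passing through ebits can be
wasteful. Harrow and Lo posed this case as an open problem in the concluding
section of \cite{harrow_lo}. They asked which pairs of states require
communication of order $\sqrt n$, and they raised the possibility of a
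tradeoff between communication and inefficiency. Fortescue and Lo subsequently
derived lower bounds on both costs, which are nontrivial when the target has a
much larger varentropy per ebit than the source \cite{fortescue_lo}.

To state the problem precisely, let $F(p,q;C)$ be the supremum of
\begin{equation}
 \bra{\psi_q}\Lambda\bigl(\ket{\psi_p}\bra{\psi_p}\bigr)\ket{\psi_q}
\end{equation}
over LOCC protocols $\Lambda$ with at most $2^C$ possible transcripts, where
$C$ is a nonnegative integer. This class contains every protocol that
exchanges at most $C$ bits, in either direction and in any number of rounds.
The parties may introduce and discard finite-dimensional local systems, and
the discarded systems may be entangled with each other. Shared randomness does
not change $F$, because the objective is linear in $\Lambda$.

\subsection{Main findings and discussion}

Consider $m_n$ target copies and $C_n$ bits, with
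\begin{equation}
 nH_p-m_nH_q=b\sqrt n+o(\sqrt n),\qquad C_n=c\sqrt n+o(\sqrt n),
 \qquad C_n\to\infty .
\end{equation}
On the scale $\sqrt n$, the surprisals of the source and target blocks
fluctuate like centered Gaussian variables $S$ and $T$ with variances
\begin{equation}
 \sigma^2=V_p,\qquad \tau^2=\frac{H_p}{H_q}V_q .
\end{equation}
Write $B(X,Y)$ for the Bhattacharyya overlap between the laws of two random
variables. Our main limit is
\begin{equation}
 F(p^{\otimes n},q^{\otimes m_n};C_n)\longrightarrow
 \sup_{0\le D\le c,\ R\ge-b}B(S-D,\,T+R)^2 .
 \label{eq:informal}
\end{equation}
The variable $D$ may depend on $S$ in any way. It represents entanglement that
is removed coherently, at a price of one bit of communication per ebit. The
variable $R$ must be independent of $T$. The sum $R+b$ is the rescaled
surprisal of a state that is discarded, which is free of charge but is
harmless only if that state is in tensor product with the target.

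The shape of the answer depends on which of $\sigma$ and $\tau$ is larger. For
a small infidelity $\varepsilon$, measure both costs in units of
$\sqrt{2n\ln(1/\varepsilon)}$, and call the normalized loss $\beta$ and the
normalized communication $\gamma$. If $\tau\ge\sigma$, the achievable pairs
approach, as $\varepsilon\downarrow0$, the quadrant
\begin{equation}
 \beta\ge\tau-\sigma,\qquad \gamma\ge2(\tau-\sigma).
 \label{eq:quadrant}
\end{equation}
Discarding cannot supply the missing fluctuations in this case. If
$0<\tau<\sigma$, the excess fluctuations can be either removed or discarded,
and the optimal pairs lie on the ellipse
\begin{equation}
 \frac{(\sigma-\beta)^2}{\tau^2}
 +\frac{(\beta-\gamma)^2}{\sigma^2-\tau^2}=1 .
 \label{eq:ellipse}
\end{equation}
The relevant arc runs from $(\sigma-\tau,\sigma-\tau)$, where the loss is
smallest, to $(\sigma-\tau^2/\sigma,0)$, where the communication is
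negligible. Thus the tradeoff suggested by Harrow and Lo does occur. For
comparison, concentration followed by dilution uses
$(\beta,\gamma)=(\sigma+\tau,2\tau)$.

It also follows that communication of order $\sqrt n$ is unavoidable at small
error exactly when $\tau>\sigma$. For a two-qubit source, the bound of
Fortescue and Lo is at best $c\ge\tau-5.68\,\sigma$ in our notation
\cite{fortescue_lo}. For dilution into $m$ copies, \eqref{eq:informal} gives
the optimal cost $2\sqrt{mV_q}\,\Phi^{-1}(1-\varepsilon/2)$ to leading order,
where $\Phi$ is the standard normal distribution function. For two-qubit
targets, the analysis of the Lo--Popescu protocol in \cite{fortescue_lo}
essentially yields this value. The new part of that special case is the
matching converse, which was known only up to a constant factor.

\subsection{Related work}

With unlimited communication, exact conversion is governed by Nielsen's
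majorization criterion \cite{nielsen}, and the optimal fidelity was found by
Vidal, Jonathan, and Nielsen \cite{vjn}. Kumagai and Hayashi derived its
second-order asymptotics in terms of Rayleigh-normal distributions
\cite{kumagai_hayashi}. They likewise maximize an overlap under a constraint
on distribution functions, obtain optimizers made of Gaussian pieces, and
relate the problem to deterministic maps between random variables. They place
no limit on communication.

At the opposite extreme, Ito, Kumagai, and Hayashi computed the limiting
fidelity under local unitaries for nonlattice states \cite{ikh}, and George
and Chitambar studied one-shot conversion without communication
\cite{george_chitambar}. A recent preprint determines the first-order rates
without communication in terms of entropy, varentropy, and the group structure
of the Schmidt spectrum \cite{nocomm}. Accordingly, we do not claim as new
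that varentropy obstructs communication-free conversion. Our contribution is
the exact fidelity for every pair $(b,c)$.

The principle that one bit can coherently remove either zero or one ebit is
part of the theory of entanglement spread
\cite{hayden_winter,harrow_spread}. Coudron and Harrow introduced the transport
viewpoint on communication costs. They bounded the quantum communication
needed for a conversion in terms of an $\ell_\infty$ earth mover's distance
between surprisal laws \cite{coudron_harrow}. Their bounds lose constant
factors and so do not determine second-order coefficients. Our converse uses
the symmetry argument of Lo and Popescu \cite{lo_popescu_2001} and the
purification of protocols from \cite{harrow_lo}. Our direct part borrows a
device from privacy amplification: letters that are light compared with their
output bin are hashed at random, and the bin masses are controlled by a second
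moment; see \cite{bbcm,bct}.

\section{Formal Statement of Main Results}
\label{sec:results}

We first state the general limit. We then give its closed forms, its
small-error behavior, and its extension to quantum communication.

\subsection{Optimal fidelity and the Gaussian profile}

For probability laws $\mu$ and $\nu$, let
$B(\mu,\nu):=\int\sqrt{d\mu\,d\nu}$. Fix $\sigma,\tau\ge0$, not both zero, and
let $S\sim\cN(0,\sigma^2)$ and $T\sim\cN(0,\tau^2)$. A normal law of variance
zero is a point mass. For $b\in(-\infty,\infty]$ and $c\in[0,\infty)$, define
\begin{equation}
 \Psi_{\sigma,\tau}(b,c):=\sup_{D,R}B(S-D,\,T+R).
 \label{eq:profile}
\end{equation}
Here $D$ takes values in $[0,c]$ and has an arbitrary joint law with $S$,
while $R$ is real-valued, independent of $T$, and satisfies $R\ge-b$. The
profile is nondecreasing in $b$ and $c$. It does not change when
$\sigma,\tau,b,c$ are all multiplied by the same positive number.

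Throughout, $p$ and $q$ are fixed finite probability vectors with
$H_p,H_q>0$ and $V_p+V_q>0$.

\begin{theorem}[Exact second-order fidelity with limited communication]
\label{thm:main}
Let $m_n$ and $C_n$ be integers such that $C_n\to\infty$ and
\begin{equation}
 \frac{m_n}{n}\to\alpha\in(0,\infty),\qquad
 b_n:=\frac{nH_p-m_nH_q}{\sqrt n}\to b\in(-\infty,\infty],\qquad
 \frac{C_n}{\sqrt n}\to c\in[0,\infty).
 \label{eq:scaling}
\end{equation}
Put $\sigma^2=V_p$ and $\tau^2=\alpha V_q$. Then
\begin{equation}
 \lim_{n\to\infty}F(p^{\otimes n},q^{\otimes m_n};C_n)
 =\Psi_{\sigma,\tau}(b,c)^2 .
\end{equation}
The limit is attained with a single message of $C_n$ bits. The upper bound
does not require $C_n\to\infty$, and both bounds also hold along subsequences.
\end{theorem}

If $b$ is finite, then necessarily $\alpha=H_p/H_q$. If $c=0$, the number of
bits may diverge arbitrarily slowly.

\subsection{Closed forms}

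Set
\begin{equation}
 a:=c/2,\qquad d:=\max\{a-b,0\},
 \label{eq:ad}
\end{equation}
and let $\phi_s$ be the density of $\cN(0,s^2)$. For $0<\sigma<\tau$, define
\begin{equation}
 \nu(t):=\phi_\tau(t-d),\qquad
 h_\pm(t):=\frac{\phi_\sigma(t\pm a)}{\nu(t)} .
\end{equation}
Both $\ln h_+$ and $\ln h_-$ are strictly concave quadratics. For
$0<\lambda\le\lambda_0:=\max h_-$, let $u$ be the smaller solution of
$h_+(u)=\lambda$, and let $v$ be the larger solution of $h_-(v)=\lambda$. Put
\begin{equation}
 h_\lambda(t):=
 \begin{cases}
  h_+(t),&t\le u,\\
  \lambda,&u\le t\le v,\\
  h_-(t),&t\ge v.
 \end{cases}
 \label{eq:hlambda}
\end{equation}
Lemma~\ref{lem:level} shows that this is well defined and that exactly one
level $\lambda$ makes $h_\lambda\nu$ a probability density. We write $h$ for
the corresponding function.

\begin{theorem}[Evaluation of the profile]
\label{thm:closed}
The profile satisfies
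\begin{equation}
 \Psi_{\sigma,\tau}(b,c)^2=
 \begin{dcases}
  \Phi\Bigl(\frac{a-d}{\tau}\Bigr)-\Phi\Bigl(\frac{-a-d}{\tau}\Bigr),
   &\sigma=0,\\
  \Bigl(\int_\R\sqrt{h(t)}\,\nu(t)\,dt\Bigr)^2,&0<\sigma<\tau,\\
  \exp\Bigl(-\frac{\min\{b,0\}^2}{4\sigma^2}\Bigr),&\sigma=\tau,\\
  \Phi(b/\sigma),&\tau=0.
 \end{dcases}
\end{equation}
If $\tau>\sigma$, then $\Psi_{\sigma,\tau}(b,c)<1$ for all $b$ and $c$.
\end{theorem}

The last two cases do not depend on $c$ and are included for completeness. The
first case gives the exact cost of dilution.

\begin{corollary}[Entanglement dilution]
\label{cor:dilution}
Let $V_q>0$, $b\in\R$, $c>0$, and $b':=\min\{b,c/2\}$. The optimal fidelity of
preparing $\psi_q^{\otimes m}$ from $mH_q+b\sqrt m+o(\sqrt m)$ ebits with
$c\sqrt m+o(\sqrt m)$ bits converges to
\begin{equation}
 \Phi\bigl(b'/\sqrt{V_q}\bigr)-\Phi\bigl((b'-c)/\sqrt{V_q}\bigr).
\end{equation}
For $\varepsilon\in(0,1)$, some $b$ makes this limit at least $1-\varepsilon$
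if and only if $c\ge2\sqrt{V_q}\,\Phi^{-1}(1-\varepsilon/2)$.
\end{corollary}

\begin{corollary}[Pairs that require communication]
\label{cor:threshold}
Let $m_n/n\to H_p/H_q$, and define $b_n$, $\sigma$, and $\tau$ as in
Theorem~\ref{thm:main}. Write $F_n:=F(p^{\otimes n},q^{\otimes m_n};C_n)$.
\begin{enumerate}
\item If $V_q/H_q\le V_p/H_p$, then $F_n\to1$ whenever $b_n\to\infty$ and
$C_n\to\infty$.
\item If $V_q/H_q>V_p/H_p$, then $F_n\to1$ forces $C_n/\sqrt n\to\infty$.
Moreover, $C_n=o(\sqrt n)$ implies
$\limsup_nF_n\le2\sigma\tau/(\sigma^2+\tau^2)$.
\end{enumerate}
\end{corollary}

\subsection{The tradeoff at small error}

Let $\tau>0$. If $\tau\ge\sigma$, let $\cR$ be the quadrant
\eqref{eq:quadrant}. If $\tau<\sigma$, put $\omega:=\sqrt{\sigma^2-\tau^2}$,
and let $\cR$ be the set of pairs that dominate, in both coordinates, a point
on or inside the ellipse \eqref{eq:ellipse}. The leftmost point of the ellipse
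is $(\sigma-\tau,\sigma-\tau)$, and its lowest point is $(\omega^2/\sigma,0)$.
Hence $(\beta,\gamma)\in\cR$ if and only if $\beta\ge\sigma-\tau$ and
\begin{equation}
 \gamma\ge
 \begin{dcases}
  \beta-\omega\sqrt{1-(\sigma-\beta)^2/\tau^2},&\beta\le\omega^2/\sigma,\\
  0,&\beta\ge\omega^2/\sigma.
 \end{dcases}
 \label{eq:arc}
\end{equation}

\begin{theorem}[Small-error cost region]
\label{thm:region}
Let $\tau>0$ and $\beta,\gamma\ge0$, and put
$L:=\sqrt{2\ln(1/\varepsilon)}$. For all sufficiently small $\varepsilon>0$,
\begin{align}
 \Psi_{\sigma,\tau}(\beta L,\gamma L)^2&>1-\varepsilon
 &&\text{if $(\beta,\gamma)$ is an interior point of $\cR$},\\
 \Psi_{\sigma,\tau}(\beta L,\gamma L)^2&<1-\varepsilon
 &&\text{if $(\beta,\gamma)\notin\cR$}.
\end{align}
\end{theorem}

\subsection{Quantum communication as a corollary}

At second order, a transmitted qubit is worth exactly two bits and one ebit.

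\begin{corollary}[Bits and qubits]
\label{cor:qubits}
In the setting of Theorem~\ref{thm:main}, suppose that the parties may also
exchange $Q_n$ qubits, where $Q_n/\sqrt n\to\eta\in[0,\infty)$. Then the
optimal fidelity converges to $\Psi_{\sigma,\tau}(b+\eta,c+2\eta)^2$.
\end{corollary}

\section{One-Shot Bounds}
\label{sec:oneshot}

Here we reduce the quantum problem to statements about real random variables.
In this section only, $p$ and $q$ are arbitrary finite probability vectors.

We collect the standard properties of the overlap that will be needed.

\begin{fact}
\label{fact:B}
Let $\mu,\mu',\nu$ be probability laws.
\begin{enumerate}
\item[(a)] $B(\mu K,\nu K)\ge B(\mu,\nu)$ for every Markov kernel $K$.
\item[(b)] $B(\mu,\nu)\ge1-\|\mu-\nu\|_{\rm TV}$ and
$|B(\mu,\nu)-B(\mu',\nu)|\le\sqrt{2\|\mu-\mu'\|_{\rm TV}}$.
\item[(c)] $(\sqrt{\mu(A)}-\sqrt{\nu(A)})^2\le2(1-B(\mu,\nu))$ for every event
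$A$.
\item[(d)] $B(\mu,\nu)^2\le\int g^{-1}d\mu\int g\,d\nu$ for every measurable
$g>0$. On a compact metric space, the infimum over continuous $g>0$ equals
$B(\mu,\nu)^2$. In particular, $B$ is jointly upper semicontinuous under weak
convergence on such a space.
\end{enumerate}
\end{fact}

Write $X\lest Y$ if $\Prb\{X\le t\}\ge\Prb\{Y\le t\}$ for all $t$. If
$X\lest Y\lest X+c$, then $0\le Y-X\le c$ almost surely under the quantile
coupling, which evaluates both quantile functions at one uniform random
variable. For a probability vector $p$, let $K_p$ be the position of $X\sim p$
in a nonincreasing ordering of $p$. Thus $\Prb\{K_p\le k\}$ is the sum of the
$k$ largest entries.

In the following converse, $\theta$ describes the output of a coherent version
of the protocol, and $r$ describes everything that is discarded, including the
transcript.

\begin{lemma}
\label{lem:converse}
Suppose that a protocol with at most $N$ transcripts converts $\psi_p$ into
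$\psi_q$ with fidelity $F>0$. Then there are probability vectors $\theta$ and
$r$ such that
\begin{gather}
 K_p\lest K_\theta\lest2NK_p,\label{eq:conv-order}\\
 B(K_\theta,K_{q\otimes r})\ge\sqrt F,\label{eq:conv-overlap}\\
 J_r\ge\log(NF),\qquad |r|\le2N|p||q|.\label{eq:conv-garbage}
\end{gather}
\end{lemma}

\begin{proof}
Purify all local operations, letting each party keep its own environment. Each
node of the protocol tree then carries an unnormalized bipartite vector. At a
node with vector $\xi$, one party, say Alice, applies operators $M_i$ with
$\sum_iM_i^\dagger M_i=1$ and announces $i$. Bob's reduced operators at the
children add up to his reduced operator $\xi^B$, and they are supported within
its support. Any positive operator $\rho$ with the same nonzero spectrum as
$\xi^B$ is the image of $\xi^B$ under an isometry between their supports.
Therefore $\rho$ is a sum of positive operators whose nonzero spectra are the
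squared Schmidt coefficients of the children. The same holds when Bob acts,
since $\xi^A$ and $\xi^B$ have the same nonzero spectrum.

Let $\xi_j$ be the nonzero vectors at the leaves. By induction down the tree,
there are positive operators $\rho_j$ whose nonzero eigenvalues are the
squared Schmidt coefficients of $\xi_j$, and
\begin{equation}
 \sum_j\rho_j=\diag(p),\qquad
 F=\sum_j\bigl\|(\bra{\psi_q}\otimes1)\xi_j\bigr\|^2 .
 \label{eq:leaves}
\end{equation}
Put $n_j:=\lceil N\|\xi_j\|^2\rceil$, and replace the pair $(\xi_j,\rho_j)$ by
$n_j$ copies of $(\xi_j/\sqrt{n_j},\rho_j/n_j)$. This preserves
\eqref{eq:leaves}. There are now at most $2N$ indices, and $\|\xi_j\|^2\le1/N$
for each of them. Define the unit vectors
\begin{equation}
 \Theta:=\sum_j\xi_j\otimes\ket j\ket j,\qquad
 \chi:=F^{-1/2}(\bra{\psi_q}\otimes1)\Theta,
\end{equation}
where each party holds one copy of $j$. Let $\theta$ and $r$ be their Schmidt
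vectors. Then $\theta$ lists the nonzero eigenvalues of all the $\rho_j$.

The sum of the $k$ largest entries of $\theta$ equals $\sum_j\tr P_j\rho_j$
for some projectors $P_j$ of total rank at most $k$. If $P$ projects onto the
sum of their ranges, then
\begin{equation}
 \Prb\{K_\theta\le k\}\le\sum_j\tr P\rho_j=\tr P\diag(p)\le\Prb\{K_p\le k\}.
\end{equation}
Next let $P$ project onto the $k$ largest entries of $p$. Each $\tr P\rho_j$
is at most the sum of the $k$ largest eigenvalues of $\rho_j$. Summing over
$j$ gives $\Prb\{K_p\le k\}\le\Prb\{K_\theta\le2Nk\}$. This proves
\eqref{eq:conv-order}.

By construction, $\langle\psi_q\otimes\chi|\Theta\rangle=\sqrt F$. Von
Neumann's trace inequality bounds this inner product by
$\sum_i(\theta^\downarrow_i(q\otimes r)^\downarrow_i)^{1/2}$, where the arrow
denotes nonincreasing order. This is \eqref{eq:conv-overlap}.

Finally, $\chi$ is a direct sum of at most $2N$ blocks indexed by $j$, each of
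squared norm at most $1/(NF)$. Hence every entry of $r$ is at most $1/(NF)$.
Each $\xi_j$ has Schmidt rank at most $|p|$, and $\bra{\psi_q}$ is a sum of
$|q|$ product functionals. Each block therefore has Schmidt rank at most
$|p||q|$, which gives \eqref{eq:conv-garbage}.
\end{proof}

Positions and surprisals are nearly interchangeable.

\begin{lemma}
\label{lem:rank}
For every $k\ge0$, one has
$\Prb\{|J_p-\log K_p|>k\}\le2^{-k}(1+\ln|p|)$.
\end{lemma}

\begin{proof}
Since $ip_i^\downarrow\le1$, we always have $J_p\ge\log K_p$. The event thus
consists of the positions $i$ with $p_i^\downarrow<2^{-k}/i$. Sum this bound
over $i\le|p|$.
\end{proof}

For the direct part, we use the fact that a map with small fibres can be
applied to a Schmidt vector with little communication.

\begin{lemma}
\label{lem:map}
Let $\pi$ be a map on the alphabet of $p$ whose fibres have size at most
$N=2^C$, and put $M_y:=\sum_{x:\pi(x)=y}p_x$. Then $\psi_p$ can be converted
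exactly into $\psi_M$ with one message of $C$ bits. If some bits of the
message are copied to Bob coherently instead of being measured, each of them
leaves an ebit in tensor product with $\psi_M$.
\end{lemma}

\begin{proof}
Both parties relabel $x$ as $(y,j)$, where $y=\pi(x)$ and
$j\in\{0,\ldots,N-1\}$ numbers $x$ within its fibre. Alice applies the Fourier
transform to her copy of $j$. The state becomes
\begin{equation}
 \frac1{\sqrt N}\sum_{l=0}^{N-1}\sum_y\sqrt{M_y}\,
 \ket{y,l}_A\,\ket{y}_B\ket{v_{y,l}}_B,
 \qquad
 \ket{v_{y,l}}:=\sum_j\sqrt{\frac{p_{(y,j)}}{M_y}}\;\zeta^{jl}\ket j,
\end{equation}
where $\zeta$ is a primitive $N$th root of unity. Each $v_{y,l}$ is a unit
vector. After receiving $l$, Bob rotates $v_{y,l}$ to $\ket0$, controlled on
$(y,l)$. If all of $l$ was copied coherently, the result is
$\psi_M\otimes N^{-1/2}\sum_l\ket l\ket l$. Measuring any of the bits of $l$
commutes with Bob's rotation, which proves both claims.
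\end{proof}

For real random variables $X,Y$ and a compact interval $I$, define
\begin{equation}
 \Omega_I(X,Y):=\sup_DB(X-D,Y),
\end{equation}
where $D$ takes values in $I$ and has an arbitrary joint law with $X$.

\begin{lemma}
\label{lem:direct}
For every finite probability vector $r$ and every $0\le k\le C/2$,
\begin{equation}
 \sqrt{F(p,q;C)}\ge\Omega_{[k,C-k]}(J_p,J_{q\otimes r})-2^{1-k/2}.
\end{equation}
The protocols used are those of Lemma~\ref{lem:map}, followed by local
channels on the output.
\end{lemma}

\begin{proof}
Discarding the registers of $\psi_r$ does not decrease fidelity. We may
therefore rename $q\otimes r$ as $q$ and take $r$ trivial.

Fix $D\in[k,C-k]$ jointly distributed with $J_p$. Construct a random map $\pi$
as follows, independently for each letter $x$. Draw $D$ from its conditional
law given $J_p=-\log p_x$, and put $t:=-\log p_x-D$. If some letter $y$ has
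$-\log q_y=t$, choose $\pi(x)$ uniformly among all such letters. Otherwise
send $x$ to a dummy letter of its own.

For letters $y$ of $q$, let $M_y$ be as in Lemma~\ref{lem:map}, and put
$\mu_y:=\E M_y$. Both $\mu_y$ and $q_y$ are constant on each level set of
$J_q$, so
\begin{equation}
 \sum_y\sqrt{\mu_yq_y}=B(J_p-D,J_q).
\end{equation}
A letter $x$ can be sent to $y$ only if
\begin{equation}
 2^{k-C}q_y\le p_x\le2^{-k}q_y.
 \label{eq:light}
\end{equation}
By independence and the upper bound, $\Var M_y\le2^{-k}q_y\mu_y$. For
$\mu_y>0$ it follows that
\begin{equation}
 \E\bigl|\sqrt{M_y}-\sqrt{\mu_y}\bigr|
 \le\frac{\E|M_y-\mu_y|}{\sqrt{\mu_y}}\le2^{-k/2}\sqrt{q_y}.
\end{equation}
Hence some realization of $\pi$ satisfies
$\sum_y\sqrt{M_yq_y}\ge B(J_p-D,J_q)-2^{-k/2}$.

If the fibre of $y$ has more than $2^C$ elements, the lower bound in
\eqref{eq:light} gives $M_y>2^kq_y$. These letters $y$ contribute at most
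$2^{-k/2}\sum_yM_y\le2^{-k/2}$ to the last sum. Send each element of their
fibres to a dummy letter of its own. Lemma~\ref{lem:map} now produces a state
whose inner product with $\psi_q$ is at least $B(J_p-D,J_q)-2^{1-k/2}$.
Finally, each party maps the enlarged space into the target space by a channel
that fixes all states on the target space. This does not decrease the fidelity
with $\psi_q$.
\end{proof}

\section{Optimal Widening of a Gaussian Law}
\label{sec:gaussian}

We now solve the variational problem for $0<\sigma<\tau$. Adding $a=c/2$ to
both arguments in \eqref{eq:profile} gives, for all $\sigma$ and $\tau$,
\begin{equation}
 \Psi_{\sigma,\tau}(b,c)=\sup_{|E|\le a,\ R'\ge a-b}B(S+E,\,T+R'),
 \label{eq:centered}
\end{equation}
where $E$ may depend on $S$ and $R'$ is independent of $T$. The optimal choice
moves both tails of $S$ outward by $a$. It spreads the remaining mass in
proportion to the target density, at a level fixed by normalization.

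\begin{lemma}
\label{lem:level}
Let $0<\sigma<\tau$. The function \eqref{eq:hlambda} is well defined, and
exactly one $\lambda\in(0,\lambda_0]$ satisfies $\int h_\lambda\nu=1$. For
this level, $h=h_\lambda$ is log-concave, $u+a\le v-a$, and $h\nu$ is the
density of $S+E$ for some $E$ with $|E|\le a$.
\end{lemma}

\begin{proof}
Completing the square shows that $h_\pm$ is maximal at
\begin{equation}
 t_\pm=-\frac{d\sigma^2\pm a\tau^2}{\tau^2-\sigma^2},
 \qquad\text{with}\qquad
 h_\pm(t_\pm)=\frac\tau\sigma\exp\frac{(d\pm a)^2}{2(\tau^2-\sigma^2)}.
\end{equation}
Since $a,d\ge0$, we have $t_+\le t_-$ and $\max h_+\ge\lambda_0$. Thus $u$ and
$v$ exist and satisfy $u\le t_+\le t_-\le v$. The function $\ln h_\lambda$ is
continuous. It is concave and increasing up to $u$, constant on $[u,v]$, and
concave and decreasing afterwards. Hence it is concave.

Let $G_\pm(t):=\Phi((t\pm a)/\sigma)$, so that $G_\pm'=h_\pm\nu$ and
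$G_-\le G_+$. Then
\begin{equation}
 \int h_\lambda\nu=G_+(u)+\lambda\int_u^v\nu+1-G_-(v).
 \label{eq:mass}
\end{equation}
Because $h_\lambda=\min\{\lambda,h_{\lambda_0}\}$, this mass is continuous and
strictly increasing in $\lambda$, and it tends to zero as $\lambda\downarrow0$.
At $\lambda=\lambda_0$, the bound $\lambda_0\ge h_-$ shows that it is at least
$G_+(u)+1-G_-(u)\ge1$. This proves existence and uniqueness of the level. At
that level, \eqref{eq:mass} gives
\begin{equation}
 G_-(v)-G_+(u)=\lambda\int_u^v\nu\ge0,
 \label{eq:middle}
\end{equation}
and therefore $u+a\le v-a$.

Let $G$ be the distribution function of $h\nu$. It equals $G_+$ on
$(-\infty,u]$ and $G_-$ on $[v,\infty)$. On $[u,v]$, the derivatives of
$G_+-G$ and $G-G_-$ are $(h_+-\lambda)\nu$ and $(\lambda-h_-)\nu$. Each of them
is first nonnegative and then nonpositive. Both differences are nonnegative at
$u$ and at $v$, so they are nonnegative throughout. Thus $G_-\le G\le G_+$,
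and the quantile coupling supplies $E$.
\end{proof}

The next proposition shows that this choice is optimal. In particular, random
values of $R'$ bring no advantage.

\begin{proposition}
\label{prop:widening}
If $0<\sigma<\tau$, then
$\Psi_{\sigma,\tau}(b,c)=\Psi_0:=\int\sqrt h\,\nu<1$.
\end{proposition}

\begin{proof}
The variable $E$ from Lemma~\ref{lem:level} and the constant $R'=d$ attain
$\Psi_0$ in \eqref{eq:centered}. Since $h$ is not constant, $\Psi_0<1$.

For the upper bound, put
\begin{equation}
 g:=\sqrt h,\qquad f(s):=\max_{|t-s|\le a}\frac1{g(t)},\qquad
 \Gamma(x):=\E\,g(T+x).
\end{equation}
The function $g$ is nondecreasing on $(-\infty,v]$ and nonincreasing on
$[u,\infty)$, and $v-u\ge2a$. Consequently $f(s)=1/g(s-a)$ for $s\le u+a$,
$f(s)=\lambda^{-1/2}$ for $u+a\le s\le v-a$, and $f(s)=1/g(s+a)$ for
$s\ge v-a$. Using \eqref{eq:middle}, we obtain
\begin{equation}
 \E f(S)=\int_{-\infty}^u\sqrt{h_+}\,\nu+\sqrt\lambda\int_u^v\nu
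 +\int_v^\infty\sqrt{h_-}\,\nu=\Psi_0 .
\end{equation}
For every $|E|\le a$ and every real $R'$ independent of $T$,
Fact~\ref{fact:B}(d) now gives
\begin{equation}
 B(S+E,T+R')^2\le\E f(S)\;\E g(T+R')=\Psi_0\,\E\,\Gamma(R').
 \label{eq:dual}
\end{equation}
Since $\Gamma(d)=\Psi_0$, it remains to prove that $\Gamma(x)\le\Gamma(d)$ for
all $x\ge a-b$.

The function $\Gamma$ is a convolution of log-concave functions and is
therefore log-concave \cite{prekopa}. If $d=0$, then $g$ and $\Gamma$ are
even, so $\Gamma$ is maximal at zero. If $d>0$, then $d=a-b$. Changing the
signs of $S$ and of the variable $E$ from Lemma~\ref{lem:level} gives overlap
$\Psi_0$ with $T-d$. Inequality \eqref{eq:dual} with $R'=-d$ then yields
$\Gamma(-d)\ge\Psi_0=\Gamma(d)$. A positive log-concave function with this
property is nonincreasing on $[d,\infty)$.
\end{proof}

\section{Product Asymptotics}
\label{sec:product}

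Three approximation lemmas let us replace block surprisals by Gaussian
variables. Their accuracy is an arbitrarily slowly diverging number of bits,
which is what the case $c=0$ of Theorem~\ref{thm:main} requires.

\begin{fact}[Berry--Esseen {\cite[Ch.~XVI]{feller}}]
\label{fact:BE}
Let $Z$ be a sum of $m$ independent copies of a finite-valued random variable
with positive variance. The distribution function of $(Z-\E Z)/\sqrt{\Var Z}$
differs from $\Phi$ by at most $A/\sqrt m$ uniformly, where $A$ does not
depend on $m$.
\end{fact}

\begin{lemma}
\label{lem:coupling}
Let $Z_n$ be such a sum with $m_n$ terms, where $m_n/n$ has a positive finite
limit. Let $Z_n'$ be Gaussian with mean $\E Z_n+o(\sqrt n)$ and variance
$(1+o(1))\Var Z_n$. For every $w_n\to\infty$, there are couplings with
$\Prb\{|Z_n-Z_n'|>w_n\}\to0$.
\end{lemma}

\begin{proof}
The law of $Z_n'$ is at vanishing total variation distance from the normal law
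with the mean and variance of $Z_n$. We may thus assume that the two moments
agree. Fix $s\in(0,1)$. By Fact~\ref{fact:BE}, the $s$-quantile of the
standardized sum eventually lies between the two values
$\Phi^{-1}(s\pm A/\sqrt{m_n})$. The $s$-quantiles of $Z_n$ and $Z_n'$ therefore
differ by an amount that is bounded in $n$. Use the quantile coupling and
dominated convergence.
\end{proof}

The surprisal of the discarded state can be prescribed almost freely.

\begin{lemma}
\label{lem:garbage}
Let $W$ be a bounded random variable with $W\ge w\ge0$. There are a finite
probability vector $r$ and a coupling with $\Prb\{|J_r-W|>2\}\le2^{1-w}$.
\end{lemma}

\begin{proof}
Let $s_\ell:=\Prb\{\lceil W\rceil=\ell\}$. Form $r$ by dividing each positive
mass $s_\ell$ into $\lceil2^\ell s_\ell\rceil$ equal entries, and couple these
entries to the event $\lceil W\rceil=\ell$. If $s_\ell\ge2^{-\ell}$, their
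surprisal lies in $[\ell,\ell+1]$. The remaining levels have total mass at
most $\sum_{\ell\ge w}2^{-\ell}\le2^{1-w}$.
\end{proof}

Coupling errors can be absorbed by enlarging the interval of displacements.

\begin{lemma}
\label{lem:stability}
Suppose that there are couplings with $\Prb\{|X-X'|>w\}\le\delta$ and
$\Prb\{|Y-Y'|>w\}\le\delta$. Then, for all $s\le t$,
\begin{equation}
 \Omega_{[s-2w,t+2w]}(X',Y')\ge\Omega_{[s,t]}(X,Y)-2\sqrt{2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the laws of $X,X',Y,Y'$ by $\mu,\mu',\nu,\nu'$. Let $K_1$ be the
conditional law of $X$ given $X'$, and let $K_2$ be that of $Y'$ given $Y$.
Modify both kernels to stay in place whenever they would move a point by more
than $w$. Then $\|\mu'K_1-\mu\|_{\rm TV}\le\delta$ and
$\|\nu K_2-\nu'\|_{\rm TV}\le\delta$. Given $D\in[s,t]$, let $K$ be the
conditional law of $X-D$ given $X$, in a version that subtracts an amount in
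$[s,t]$ from every real number. The kernel $K_1KK_2$ subtracts an amount in
$[s-2w,t+2w]$. By Fact~\ref{fact:B}(b) and (a),
\begin{equation}
 B(\mu'K_1KK_2,\nu')\ge B(\mu KK_2,\nu K_2)-2\sqrt{2\delta}
 \ge B(\mu K,\nu)-2\sqrt{2\delta}.
\end{equation}
Take the supremum over $D$.
\end{proof}

\section{Proof of the Main Results}
\label{sec:proofs}

We begin with the operational theorem and then evaluate its limit. The
corollaries come last.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Converse.}
Choose protocols whose fidelities $F_n$ converge, along a subsequence, to the
limit superior $F$ of the optimal fidelities. We may assume $F>0$. Apply
Lemma~\ref{lem:converse} with $N=2^{C_n}$ to obtain $\theta_n$ and $r_n$. With
$z_n:=nH_p+C_n+1$, set
\begin{equation}
 S_n:=\frac{\log K_{p^{\otimes n}}-nH_p}{\sqrt n},\qquad
 X_n:=\frac{\log K_{\theta_n}-z_n}{\sqrt n},\qquad
 Y_n:=\frac{\log K_{q^{\otimes m_n}\otimes r_n}-z_n}{\sqrt n}.
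\end{equation}
By \eqref{eq:conv-overlap}, we have $B(X_n,Y_n)\ge\sqrt{F_n}$.

By \eqref{eq:conv-order}, the quantile coupling gives
$D_n:=S_n-X_n\in[0,(C_n+1)/\sqrt n]$. Lemma~\ref{lem:rank} with $k=n^{1/4}$
and the central limit theorem show that $S_n\Rightarrow S$. Along a further
subsequence, $(S_n,D_n)\Rightarrow(S,D)$ for some $D\in[0,c]$. Hence
$X_n\Rightarrow S-D$.

By \eqref{eq:conv-garbage}, $\ln|q^{\otimes m_n}\otimes r_n|=O(n)$.
Lemma~\ref{lem:rank} therefore shows that $Y_n-T_n-R_n\to0$ in probability,
where
\begin{equation}
 T_n:=\frac{J_{q^{\otimes m_n}}-m_nH_q}{\sqrt n},\qquad
 R_n:=\frac{J_{r_n}-C_n-1}{\sqrt n}-b_n .
\end{equation}
These two variables are independent, and $T_n\Rightarrow T$. The first bound
in \eqref{eq:conv-garbage} gives $R_n\ge-b_n+(\log F_n-1)/\sqrt n$. Along a
further subsequence, $R_n$ converges in law on the compact space
$[-\infty,\infty]$ to some $\bar R\ge-b$. Thus $Y_n\Rightarrow T+\bar R$ on
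that space, with $\bar R$ independent of $T$. Fact~\ref{fact:B}(d) yields
\begin{equation}
 \sqrt F\le B(S-D,\,T+\bar R).
\end{equation}
Replace the infinite values of $\bar R$ by a real constant that is at least
$-b$. This only adds mass on $\R$, where $S-D$ is supported, so the overlap
does not decrease. Hence $\sqrt F\le\Psi_{\sigma,\tau}(b,c)$.

\emph{Achievability.}
Fix $D$ and $R$ as in \eqref{eq:profile}. By Fact~\ref{fact:B}(b), it suffices
to treat bounded $R$. Put $b_*:=b$ if $b$ is finite. Otherwise choose a real
$b_*$ with $R\ge-b_*$. Define
\begin{equation}
 w_n:=\sqrt{C_n},\qquad
 a_n:=\begin{cases}\sqrt n,&c=0,\\(C_n-6w_n)/c,&c>0,\end{cases}\qquad
 g_n:=\max\{w_n,(b_n-b_*)\sqrt n\}.
\end{equation}
Then $w_n\to\infty$, $w_n=o(\sqrt n)$, $a_n/\sqrt n\to1$, and eventually
\begin{equation}
 a_nc\le C_n-6w_n.
 \label{eq:budget}
\end{equation}
The variable $W_n:=g_n+a_n(R+b_*)$ is bounded and is at least $w_n$ for large
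$n$. Let $r_n$ be the vector that Lemma~\ref{lem:garbage} associates with it.

Put $e_n:=m_nH_q+g_n+a_nb_*$. Whether $b$ is finite or not,
$g_n=(b_n-b_*)\sqrt n+o(\sqrt n)$, and so $e_n=nH_p+o(\sqrt n)$. Let
$y_n:=nH_p-3w_n$ if $\tau>0$, and let $y_n:=e_n$ if $\tau=0$. Consider
\begin{align}
 X_n^\circ&:=y_n+3w_n+a_nS,\\
 Y_n^\circ&:=y_n+a_n(T+R)=\bigl[m_nH_q+y_n-e_n+a_nT\bigr]+W_n .
 \label{eq:Ycirc}
\end{align}
The displacement $3w_n+a_nD$ shows that
\begin{equation}
 \Omega_{[3w_n,\,3w_n+a_nc]}(X_n^\circ,Y_n^\circ)\ge B(S-D,T+R).
 \label{eq:ideal}
\end{equation}

If $\sigma=0$, then $\tau>0$, and $X_n^\circ=nH_p=J_{p^{\otimes n}}$. If
$\sigma>0$, Lemma~\ref{lem:coupling} couples $X_n^\circ$ and
$J_{p^{\otimes n}}$ within $w_n$ with probability tending to one. Similarly,
the bracket in \eqref{eq:Ycirc} equals $J_{q^{\otimes m_n}}$ if $\tau=0$.
Otherwise it can be coupled to $J_{q^{\otimes m_n}}$ within $w_n-2$ with
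probability tending to one. The bracket is independent of $W_n$. Taking the
product with the coupling of Lemma~\ref{lem:garbage}, we couple $Y_n^\circ$
and $J_{q^{\otimes m_n}\otimes r_n}$ within $w_n$ with probability tending to
one.

Lemma~\ref{lem:stability}, \eqref{eq:budget}, and \eqref{eq:ideal} now give
\begin{equation}
 \Omega_{[w_n,\,C_n-w_n]}
 \bigl(J_{p^{\otimes n}},J_{q^{\otimes m_n}\otimes r_n}\bigr)
 \ge B(S-D,T+R)-o(1).
\end{equation}
Apply Lemma~\ref{lem:direct} with $k=w_n$, let $n\to\infty$, and take the
supremum over $D$ and $R$. Both halves of the proof apply unchanged along
subsequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The case $0<\sigma<\tau$ is Proposition~\ref{prop:widening}. For the two
degenerate cases, note that $B(\mu,\mu')^2\le\mu'(A)$ if $\mu$ is supported on
$A$, by Cauchy--Schwarz. Equality holds if $\mu=\mu'(\,\cdot\mid A)$.

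If $\sigma=0$, then $S+E$ in \eqref{eq:centered} can have any law on $[-a,a]$.
Thus $\Psi^2=\sup_{x\ge a-b}\Prb\{|T+x|\le a\}$. This probability is less than
one and nonincreasing in $|x|$, so the supremum is attained at $x=d$.

If $\tau=0$, then $T+R$ can have any real law subject to $R\ge-b$. Thus
$\Psi^2=\sup_D\Prb\{S-D\ge-b\}=\Phi(b/\sigma)$.

Let $\sigma=\tau$. If $b\ge0$, take $D=R=0$. If $b<0$, put
$s:=-b/(2\sigma^2)>0$. Fact~\ref{fact:B}(d) gives
\begin{equation}
 B(S-D,T+R)^2\le\E e^{s(S-D)}\;\E e^{-s(T+R)}
 \le e^{s^2\sigma^2+sb}=e^{-b^2/(4\sigma^2)}.
\end{equation}
Equality holds for $D=0$ and $R=-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Put $b=\beta L$ and $c=\gamma L$, and recall that $\varepsilon=e^{-L^2/2}$. We
use the estimate
\begin{equation}
 \ln\Phi(-xL)=-\tfrac12\max\{x,0\}^2L^2+o(L^2),
 \label{eq:tail}
\end{equation}
which is uniform for $x$ in compact sets. We also use
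$\Phi(-x-y)\le e^{-y^2/2}\Phi(-x)$ for $x,y\ge0$.

\emph{Converse.}
Suppose that $\Psi^2\ge1-\varepsilon$ along a sequence $L\to\infty$. We show
that $(\beta,\gamma)\in\cR$. Choose $X=S-D$ and $Y=T+R$ with
$B(X,Y)\ge1-2\varepsilon$. By Fact~\ref{fact:B}(c), every Borel set $A$
satisfies
\begin{equation}
 \Prb\{Y\in A\}\le2\Prb\{X\in A\}+8\varepsilon,\qquad
 \Prb\{X\in A\}\le2\Prb\{Y\in A\}+8\varepsilon .
 \label{eq:compare}
\end{equation}

First let $\tau\ge\sigma$. The variable $X$ lies outside
$I:=[-(\sigma+\gamma)L,\sigma L]$ with probability at most
$2\Phi(-L)\le\varepsilon$. Hence $\Prb\{Y\notin I\}\le10\varepsilon$. On the
other hand, conditioning on $R$ gives
\begin{equation}
 \Prb\{Y\notin I\}\ge\Phi\Bigl(-\frac{\sigma+\beta}{\tau}L\Bigr),\qquad
 \Prb\{Y\notin I\}\ge2\Phi\Bigl(-\frac{2\sigma+\gamma}{2\tau}L\Bigr).
\end{equation}
The first bound uses $R\ge-b$. The second uses that, among intervals of a
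given length, the centered one has the largest Gaussian mass. By
\eqref{eq:tail}, we get $\sigma+\beta\ge\tau$ and $2\sigma+\gamma\ge2\tau$, as
required.

Now let $\tau<\sigma$. By \eqref{eq:arc}, we may assume
$\beta<\omega^2/\sigma$. Fix $x\in(0,1)$ and put $y_1:=-\sigma xL$. Since
$X\le S$ and $\Phi(-xL)/\varepsilon\to\infty$, \eqref{eq:compare} gives, for
large $L$,
\begin{equation}
 \Prb\{Y\le y_1\}\ge\tfrac13\Phi(-xL).
 \label{eq:far}
\end{equation}
The left side is at most $\Phi(-(\sigma x-\beta)L/\tau)$. Hence
$\sigma x-\beta\le\tau x$, and letting $x\uparrow1$ yields
$\beta\ge\sigma-\tau$. If $\gamma\ge\beta$, then \eqref{eq:arc} holds.
Otherwise put $z:=\sigma(\beta-\gamma)/\omega^2\in(0,1)$. We have
\begin{equation}
 \sigma z+\gamma=\frac{\sigma^2\beta-\tau^2\gamma}{\omega^2}<\sigma,
 \qquad
 \sigma z+\gamma-\beta=\frac{\tau^2(\beta-\gamma)}{\omega^2}>0 .
\end{equation}
Thus $y_2:=-(\sigma z+\gamma)L$ satisfies $y_1<y_2<-b$ for $x$ close to one.
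Since $X\ge S-c$, \eqref{eq:compare} gives, for large $L$,
\begin{equation}
 \Prb\{Y\le y_2\}\le3\Phi(-zL).
 \label{eq:near}
\end{equation}
As $\Phi$ is log-concave, the ratio $\Phi((y_1-t)/\tau)/\Phi((y_2-t)/\tau)$ is
nonincreasing in $t$. Conditioning on $R\ge-b$, we obtain
\begin{equation}
 \frac{\Prb\{Y\le y_1\}}{\Prb\{Y\le y_2\}}
 \le\frac{\Phi((y_1+b)/\tau)}{\Phi((y_2+b)/\tau)} .
\end{equation}
Insert \eqref{eq:far} and \eqref{eq:near}, and compare exponents using
\eqref{eq:tail}. The result is
\begin{equation}
 x^2\ge\frac{(\sigma x-\beta)^2}{\tau^2}+z^2
 -\frac{\tau^2(\beta-\gamma)^2}{\omega^4}
 =\frac{(\sigma x-\beta)^2}{\tau^2}+\frac{(\beta-\gamma)^2}{\omega^2}.
\end{equation}
Letting $x\uparrow1$ places $(\beta,\gamma)$ on or inside the ellipse.

\emph{Achievability.}
Suppose that $S$ and $Y=T+R$ can be coupled with
$\Prb\{S-Y\notin[0,c]\}\le\delta$. Put $D:=S-Y$ when this lies in $[0,c]$, and
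$D:=0$ otherwise. Fact~\ref{fact:B}(b) then gives $\Psi^2\ge1-2\delta$. It
therefore suffices to obtain $\delta\le2\Phi(-\kappa L)$ for a fixed
$\kappa>1$.

If $\tau\ge\sigma$, choose $\kappa>1$ with $\kappa(\tau-\sigma)\le\beta$ and
$2\kappa(\tau-\sigma)\le\gamma$. Let $S=\sigma Z$ and $T=\tau Z$ with $Z$
standard normal, and take the constant $R=-\kappa(\tau-\sigma)L$. Then
$S-Y=(\tau-\sigma)(\kappa L-Z)$ lies in $[0,c]$ whenever $|Z|\le\kappa L$.

Now let $\tau<\sigma$. An interior point of $\cR$ strictly dominates an
interior point of the ellipse, whose coordinates are positive. Write the
latter point as $(\sigma+x_1,\sigma+x_1+x_2)$. Then there is $\kappa>1$ with
\begin{equation}
 \frac{x_1^2}{\tau^2}+\frac{x_2^2}{\omega^2}<1,\qquad
 0<\kappa(\sigma+x_1)\le\beta,\qquad
 0<\kappa(\sigma+x_1+x_2)\le\gamma .
 \label{eq:interior}
\end{equation}
Let $W\sim\cN(0,\omega^2)$ be independent of $T$, and take
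$R:=\max\{W-c,-b\}$. Then
\begin{equation}
 \{Y\le y\}=\{T+W\le y+c\}\cap\{T\le y+b\}.
 \label{eq:Yevent}
\end{equation}
Since $T+W$ has the law of $S$, we have $S-c\lest Y$. We claim that, for large
$L$,
\begin{equation}
 \Prb\{Y\le y\}\ge\Prb\{S\le y\}\qquad\text{for all }y\ge-\kappa\sigma L .
 \label{eq:claim}
\end{equation}

Let $e:=\min\{b,c\}$, which tends to infinity with $L$. For $y\ge-e/2$, the
union bound and $\tau<\sigma$ give $\Prb\{Y>y\}\le2\Phi(-(y+e)/\sigma)$. For
large $L$, this is at most $\Phi(-y/\sigma)$ for every $y\ge0$ and at most
$1/2$ for every $y\in[-e/2,0]$. Hence \eqref{eq:claim} holds in this range.

The remaining values have the form $y=-s\sigma L$ with
$\min\{\beta,\gamma\}/(2\sigma)\le s\le\kappa$. By \eqref{eq:interior} and
\eqref{eq:Yevent}, the event $\{T\le sx_1L,\ W\le sx_2L\}$ implies $Y\le y$.
By \eqref{eq:tail}, its probability is at least
\begin{equation}
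 \exp\Bigl(-\frac{s^2L^2}{2}
 \Bigl(\frac{x_1^2}{\tau^2}+\frac{x_2^2}{\omega^2}\Bigr)-o(L^2)\Bigr).
\end{equation}
For large $L$, this exceeds $\Phi(-sL)$ uniformly in $s$, which proves
\eqref{eq:claim}.

Under the quantile coupling, we thus have $Y\ge S-c$ always, and $Y\le S$
whenever $S\ge-\kappa\sigma L$. Hence $\delta\le\Phi(-\kappa L)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:dilution} and~\ref{cor:threshold}]
For dilution, take $p=(1/2,1/2)$. By Theorem~\ref{thm:main} and scale
invariance, the limit is $\Psi_{0,\sqrt{V_q}}(b,c)^2$. In
Theorem~\ref{thm:closed} we have $a-d=b'$ and $-a-d=b'-c$. The maximum over
$b$ is attained for $b\ge c/2$ and equals $2\Phi(c/(2\sqrt{V_q}))-1$. This
proves Corollary~\ref{cor:dilution}.

In Corollary~\ref{cor:threshold}, the first hypothesis means $\tau\le\sigma$.
We may decrease $C_n$ so that $c=0$ and still $C_n\to\infty$. The choice $D=0$
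and $R\sim\cN(0,\sigma^2-\tau^2)$ gives $\Psi_{\sigma,\tau}(\infty,0)=1$.

Now let $\tau>\sigma$. Discarding target copies does not decrease fidelity. We
may thus replace $m_n$ by $\min\{m_n,\lfloor nH_p/H_q-n^{2/3}\rfloor\}$, for
which $b=\infty$. Along any subsequence with $C_n/\sqrt n\to c<\infty$, the
limit superior of $F_n$ is at most $\Psi_{\sigma,\tau}(\infty,c)^2<1$. For
$c=0$, Theorem~\ref{thm:closed} evaluates this bound as
$B(S,T)^2=2\sigma\tau/(\sigma^2+\tau^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qubits}]
We use three known protocols. With vanishing error, $k$ copies of a pure state
of entropy $H$ yield $kH-o(k)$ ebits without communication \cite{bbps}. With
vanishing error, they can also be prepared from $kH+o(k)$ ebits and $o(k)$
bits \cite{lo_popescu_1999}. Finally, one ebit and one transmitted qubit
implement two coherent copies $\ket l_A\mapsto\ket l_A\ket l_B$,
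$l\in\{0,1\}$, exactly \cite{harrow_cobit}.

For the converse, concentrate $k_n$ additional source copies into $Q_n$ ebits,
where $k_nH_p=\eta\sqrt n+o(\sqrt n)$. Then teleport every qubit of the given
protocol. The result is a protocol with $C_n+2Q_n$ bits whose normalized loss
tends to $b+\eta$ and whose fidelity has changed by $o(1)$.
Theorem~\ref{thm:main} gives the upper bound.

For achievability, we may assume $\eta>0$. Choose $Q_n'=Q_n-o(\sqrt n)$ and
$l_n$ with $l_nH_q=2\eta\sqrt n+o(\sqrt n)$ such that $l_n$ target copies can
be prepared, with vanishing error, from $2Q_n'$ ebits and $Q_n-Q_n'$ bits.
Concentrate $k_n$ of the source copies into $Q_n'$ ebits, again with
$k_nH_p=\eta\sqrt n+o(\sqrt n)$. Convert the other $n-k_n$ copies into
$m_n-l_n$ target copies by the protocol of Theorem~\ref{thm:main}, with a
message of $C_n+2Q_n'$ bits. The normalized loss of this step tends to
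$b-\eta+2\eta$, so its fidelity tends to
$\Psi_{\sigma,\tau}(b+\eta,c+2\eta)^2$. Copy $2Q_n'$ of the message bits
coherently, using the $Q_n'$ ebits and $Q_n'$ qubits. By Lemma~\ref{lem:map},
this returns $2Q_n'$ ebits. Dilute them into the missing $l_n$ copies, sending
the required bits through the remaining qubits.
\end{proof}

\section{Discussion}

Communication and discarding act on the surprisal law in different ways. A
message moves its mass by a bounded amount in an arbitrary pattern, so it can
widen or narrow the law. Discarding removes an independent summand, so it can
only narrow the law, and it costs entanglement because that summand is
nonnegative. This explains why the small-error region is a quadrant for
$\tau\ge\sigma$ and has a curved boundary for $0<\tau<\sigma$.

For $0<\tau<\sigma$ and finite $(b,c)$, we have not reduced the profile to a
closed form. It is the value of a concave maximization over the laws of $R$
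and $S-D$, with no dependence on the blocklength. Theorem~\ref{thm:region}
describes it in an iterated limit, with $n\to\infty$ before
$\varepsilon\downarrow0$. We make no claim about errors that decay with $n$ at
a prescribed speed.

The direct part assumes $C_n\to\infty$. With a bounded number of bits, the
arithmetic structure of the Schmidt coefficients can matter, as it does
without communication \cite{ikh,nocomm}, and only our upper bound applies.
Theorem~\ref{thm:main} shows that any diverging number of bits removes all
such effects from the limiting fidelity.

\end{document}
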